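# The Envelope Search: Optimal use of approximate signal priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that anomaly searches benefit from signal priors even when the priors are wrong. We determine how much such priors can deliver in a counting model of a resonance search. We construct a single test, the envelope search, and compare it with every search consistent with the same priors. On every dataset it matches the best of them up to a trials correction, and no test achieves a smaller correction. For binned priors, the relative loss in significance $Z$ vanishes once $Z^2$ is large compared with the sum, over bins, of the logarithm of the number of cells. The guarantee extends to unbinned priors and, for the least favorable placement of a signal, to arbitrary methods. For a family of partly correct priors, the envelope search needs polynomially fewer signal events than any combination of the results of a prior-based search and a prior-free search. All results are analytic.

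## 1 Introduction

An anomaly search that is given examples of new physics will probably be given the wrong ones. *How much sensitivity can be extracted from a signal prior that is only partly right?* Current searches at the LHC follow two main strategies:

- Score events with simulated signals, then look for an excess at high score. Quasi Anomalous Knowledge (QUAK) [1] bins events by the losses of networks trained on background and signal samples, and has been applied to CMS data [2]. Prior-Assisted Weak Supervision (PAWS) [3] fits a parametrized family of signals.
- Look for overdensities without a signal model, as in CWoLa hunting [4] and CATHODE [5].

Park et al. [1] found that incorrect priors improve sensitivity and can approach supervised performance. PAWS matches supervised sensitivity when the signal is in its family. A recent hybrid runs CATHODE in a latent space trained on many signals [6]. These findings rest on benchmarks, and do not say how far each method is from the best possible one. No test has good power against all alternatives [7, 8], and analytic look-elsewhere corrections for flexible searches remain an open problem [9].

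In this paper we give a test with a guarantee for every signal. A wrong prior leaves the signal unevenly distributed inside the regions that it selects. Counting events in those regions discards this information, while a prior-free search must find it among the fluctuations of the whole sample. Our test uses the regions and their internal structure together.

Several ingredients come from statistics. For one bin of continuous data, our statistic is the order-statistic score that Stuart et al. [10] used in genomics. Coincidence counts are a standard tool in uniformity testing [11], and convex minorants were used to analyze related statistics in [12].

The closest optimality results are the following. Fisher's method is asymptotically optimal among monotone combinations of $M$ p-values [13], but its guarantee needs $\log(1/p)\gg M$. For symmetric competitors we reduce this to $\log(1/p)\gg\log M$. Hoeffding's universal test [14] pays for the number of values that a count can take, whereas this bound does not. Higher criticism attains asymptotic detection boundaries for specific families of mixtures [15]. Blanc, Canonne and Waingarten [16] test uniformity against an oracle that knows the alternative up to relabeling, losing a polylogarithmic factor in sample size. We use the same type of oracle. We treat only signals that add events, keep the dataset fixed, and obtain the sharp leading constant in the significance.

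Section 2 defines the search, and Section 3 develops the tools to calibrate it. Section 4 proves the general guarantees and then works through an example of LHC size.

## 2 Concept

Fix a mass window. To construct the envelope search we:

- divide feature space into $J$ *bins* using the priors, for example bins of QUAK space,
- divide bin $j$ into $M_j$ *cells* of equal expected background,
- record the number $N_{j,r}$ of cells in bin $j$ with at least $r$ events in the window, and
- compute the probability that background alone reaches all of these numbers at once.

Let $n=(n_i)$ be the cell counts. Under the background hypothesis $\mathbb P_0$, we assume that they are independent, with a known law $P_j$ in bin $j$. There are two natural cases.

**Modeled background.** The cells are fixed in advance and $P_j=\mathrm{Poi}(\lambda_j)$. A signal adds a mean $s_i\ge0$ to cell $i$.

**Sideband background.** Events in bin $j$ are grouped into cells of $c_j$ events by any algorithm that does not see their masses. Suppose that, given the features, each background event lies in the window independently with probability $w_j$. Then $P_j=\mathrm{Bin}(c_j,w_j)$, and no model of the feature distribution is needed.

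A *search* is a valid p-value $p(n)$, meaning $\mathbb P_0(p\le\alpha)\le\alpha$ for all $\alpha$. Its significance is $Z=\Phi^{-1}(1-p)$. We call it *consistent with the priors* if

1. permuting the cells within a bin does not change $p$, and
2. increasing a count does not increase $p$.

Write $n'\succeq n$ if $N_{j,r}(n')\ge N_{j,r}(n)$ for all $j,r$. Equivalently, in each bin the sorted counts of $n'$ are at least the sorted counts of $n$. A search is consistent exactly when $n'\succeq n$ implies $p(n')\le p(n)$.

This class contains the counting forms of both QUAK strategies: the calibrated scan over cuts and the Fisher combination of bins. It contains likelihood scans over nonnegative templates whose signal-to-background ratio is constant in each bin. It also contains higher criticism, the largest cell excess and coincidence counts, applied to any selection of bins.

For an independent background sample $n'$, define

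$$
D(n)=\mathbb P_0(n'\succeq n),\qquad G(d)=\mathbb P_0(D\le d),\qquad p_E(n)=G(D(n)).
\tag{2.1}
$$

The *envelope search* reports $p_E$, with significance $Z_E$. It is valid because $G$ is the background distribution function of $D$, and it is consistent. By monotonicity it stays valid if $\lambda_j$ or $w_j$ is replaced by a fixed upper bound. One may also replace $G$ by the upper bounds proved below, so no pseudo-experiments are required.

Several windows, cell sizes or bin selections can be combined by the weighted Bonferroni rule [17], as can any existing analysis $p'$. For example, $2\min(p_E,p')$ is valid and reaches $5\sigma$ whenever either input reaches $5.14\sigma$.

## 3 Occupancy Ladders and Convex Minorants

We need two bounds on how often the background makes $D$ small. The first is explicit and suits small cells. The second holds for any cell size. All logarithms are natural.

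### 3.1 The occupancy ladder

Under the background, $N_{j,0}=M_j,N_{j,1},N_{j,2},\dots$ is a Markov chain. Given its earlier values,

$$
N_{j,r}\sim\mathrm{Bin}(N_{j,r-1},h_{j,r}),\qquad h_{j,r}=P_j(n_i\ge r\mid n_i\ge r-1).
$$

Thus $D$ can be computed by a forward recursion in each bin. We call $r$ the *rung*. Let

$$
F_K(d)=d\sum_{l=0}^{K-1}\frac{\log^l(1/d)}{l!}
$$

be the distribution function of a product of $K$ independent uniform variables.

**Lemma 1.** *For integers $R_j\ge1$, put $K=\sum_jR_j$ and $\eta=\sum_jM_jP_j(n_i>R_j)$. Then $G(d)\le F_K(d)+\eta$.*

*Proof.* Let $p_{j,r}$ be the probability that $\mathrm{Bin}(N_{j,r-1},h_{j,r})$ is at least the observed $N_{j,r}$. Suppose a fresh chain is at or above the observed one on all earlier rungs. A binomial increases stochastically with its number of trials, so the fresh chain is also at or above it on rung $r$ with probability at least $p_{j,r}$. Hence $D\ge\prod_{j,r}p_{j,r}$.

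Except on an event of probability at most $\eta$, all factors with $r>R_j$ equal one. Each of the other $K$ factors is a valid p-value given the earlier ones. By the randomized probability integral transform, they are bounded below by $K$ independent uniform variables. ∎

### 3.2 A bound for any cell size

For $u\in(0,1)^M$ with increasing order statistics $u_{(i)}$, define

$$
\Delta(u)=\mathbb P\big(U'_{(i)}\le u_{(i)}\text{ for all }i\big),
$$

where $U'$ consists of $M$ independent uniform variables. We use two classical results.

- *Parking functions* [18]. Exactly $(m+1)^{m-1}$ sequences $v\in\{1,\dots,m\}^m$ satisfy $v_{(i)}\le i$ for all $i$.
- *Convex minorants* (Sparre Andersen and Spitzer; see [19]). Take an $M$-step random walk with independent, identically distributed continuous increments. The face lengths of its greatest convex minorant have the law of the cycle lengths of a uniform permutation of $M$ objects. The unordered (length, height) pairs are obtained in law by giving each cycle of length $k$ an independent sum of $k$ increments.

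**Lemma 2.** *For $M$ independent uniform variables $U$ and $0<\epsilon\le1/3$,*

$$
\mathbb E\,\Delta(U)^{-(1-3\epsilon)}\le\exp\big(6(1+\log M)/\epsilon^2\big).
$$

*Proof.* Fix $u$ with distinct entries. Let $c$ be the greatest convex minorant of the points $(0,0)$ and $(i,u_{(i)})$, $1\le i\le M$. Call $(c(i-1),c(i)]$ *slot* $i$, and write its length as $e^{-g_i}/M$. Then $g_1\ge\dots\ge g_M$ and $\sum_ie^{-g_i}\le M$. With $\psi(g)=g+e^{-g}-1\ge0$, it follows that

$$
\Lambda:=\sum_ig_i\ \ge\ \sum_i\psi(g_i)\ \ge\ 0.
$$

We bound $\Delta$ in terms of $\Lambda$, and then bound the fluctuations of $\Lambda$.

*Step 1: few $g_i$ are large.* Put $a=\min(M,\lfloor\epsilon\Lambda\rfloor)$ and $m=M-a$. Since $i(g_i-1)\le\sum_{l\le i}\psi(g_l)\le\Lambda$, we have $g_i\le1+1/\epsilon$ for $i>a$.

We also have $g^2\le(2+\max(g,0))\psi(g)$. For $g\le0$ this follows from Taylor's formula. For $g\ge0$ the difference is $g-2+(2+g)e^{-g}$, which vanishes at zero and increases. Therefore

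$$
\sum_{i>a}g_i^2\le4\Lambda/\epsilon.
\tag{3.1}
$$

*Step 2: a lower bound on $\Delta$.* Let $V_1,\dots,V_M$ be independent uniform slot labels. Let $A$ be the event that each of the first $a$ labels occurs exactly once and that $V_{(i)}\le i$ for all $i$. Points whose slots satisfy $A$ obey $U'_{(i)}\le c(i)\le u_{(i)}$. Hence $\Delta(u)\ge\mathbb E[\mathbf 1_A\exp(-\sum_lg_{V_l})]$, and Jensen's inequality gives

$$
-\log\Delta(u)\le-\log\mathbb P(A)+\mathbb E\Big[\sum_lg_{V_l}\,\Big|\,A\Big].
\tag{3.2}
$$

Counting parking functions, with $0^0=1$,

$$
\mathbb P(A)=\frac{M!/M^M}{m!/m^m}\cdot\frac{(m+1)^{m-1}}{m^m}\ge e^{-a}\cdot\frac1M.
$$

Here we used that $l!/l^l$ falls by at most a factor $e$ when $l$ increases by one.

The first $a$ slots contribute $\sum_{i\le a}g_i$ to the expectation in (3.2). If $m>0$, the other $m$ labels are independent and uniform on $\{a+1,\dots,M\}$, conditioned on an event of probability at least $1/M$. Put $\tau=\epsilon^2/4$, so that $\tau g_i\le1$ for $i>a$. By Jensen's inequality, and $e^x\le1+x+x^2$ for $x\le1$, these labels contribute at most

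$$
\frac1\tau\log\Big[M\Big(\frac1m\sum_{i>a}e^{\tau g_i}\Big)^m\Big]\le\frac{\log M}{\tau}+\sum_{i>a}(g_i+\tau g_i^2).
$$

Using (3.1) and $a\le\epsilon\Lambda$, we obtain

$$
-\log\Delta(u)\le(1+2\epsilon)\Lambda+5\epsilon^{-2}\log M.
\tag{3.3}
$$

*Step 3: the fluctuations of $\Lambda$.* Write $U_{(i)}=\Gamma_i/\Gamma_{M+1}$, where $\Gamma_i=E_1+\dots+E_i$ is a sum of independent unit exponentials. Let the convex minorant of $(i,\Gamma_i)_{0\le i\le M}$ have faces of length $k_f$ and height $y_f$. Using $\log x\le x-1$,

$$
\Lambda=\sum_fk_f\log\frac{k_f}{y_f}+M\log\frac{\Gamma_{M+1}}M\le\sum_fI_{k_f}(y_f)+E_{M+1},
$$

where $I_k(y)=y-k-k\log(y/k)$.

The two Chernoff bounds for $\Gamma_k$ give $\mathbb P(I_k(\Gamma_k)\ge x)\le2e^{-x}$. Integrating, $\mathbb E\,e^{(1-\epsilon)I_k(\Gamma_k)}\le1+2/\epsilon$. The number $C$ of cycles of a uniform permutation satisfies $\mathbb E\,z^C=\prod_{l\le M}(1+(z-1)/l)$. The convex minorant theorem therefore gives

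$$
\mathbb E\,e^{(1-\epsilon)\Lambda}\le\frac1\epsilon\prod_{l=1}^M\Big(1+\frac2{\epsilon l}\Big)\le e^{3(1+\log M)/\epsilon}.
$$

Combine this with (3.3), using $(1-3\epsilon)(1+2\epsilon)\le1-\epsilon$ and $3/\epsilon\le1/\epsilon^2$. ∎

## 4 Results

We first show that no search can do much better than the envelope search. We then exhibit signals for which it does much better than the two strategies of Section 1.

### 4.1 Comparison on every dataset

Put $H=\sum_j(1+\log M_j)$. For $0<d<1$, write $L=\log(1/d)$.

**Theorem 1.**

*(a) For every consistent search $p$ and every dataset $n$,*

$$
p_E(n)\le G(p(n)).
$$

*(b) This correction is the smallest possible. If any search $q$ satisfies $q(n)\le f(p(n))$ for all consistent $p$ and all $n$, then $f(d)\ge G(d)$ for all $0<d<1$.*

*(c) For any background laws, with $K$ and $\eta$ as in Lemma 1,*

$$
G(d)\le F_K(d)+\eta,\qquad\log\frac1{G(d)}\ge L-9H^{1/3}L^{2/3}.
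\tag{4.1}
$$

*In particular, if a consistent search reports $Z$, then $Z_E\ge(1-o(1))Z$ as $Z/\sqrt H\to\infty$.*

Since (a) holds for all competitors simultaneously, the competitor may be chosen after the data have been seen.

*Proof.* (a) Consistency and validity give $D(n)\le\mathbb P_0(p(n')\le p(n))\le p(n)$. Apply the nondecreasing function $G$.

(b) Suppose $D(n)\le d$. Define $p(n')=d$ for $n'\succeq n$, and $p(n')=1$ otherwise. This is a consistent search, so $q(n)\le f(d)$. Thus $q\le f(d)$ on an event of background probability $G(d)$. Validity of $q$ forces $G(d)\le f(d)$.

(c) The first bound is Lemma 1. For the second, write each count in bin $j$ as the same nonincreasing function of its own uniform variable. Then $D\ge\prod_j\Delta(U^{(j)})$, where $U^{(j)}$ collects the variables of bin $j$. Lemma 2 and Markov's inequality give $G(d)\le d^{1-3\epsilon}e^{6H/\epsilon^2}$. Take $\epsilon=(H/L)^{1/3}$. If this exceeds $1/3$, the claimed bound is trivial. The last statement follows from $\log(1/p)\sim Z^2/2$. ∎

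#### Sharpness of the bounds

The function $F_K$ is attained in a limit. Take $J$ Poisson bins with $M$ cells each, and let $\lambda\to0$ with $M\lambda^R\to\infty$ and $M\lambda^{R+1}\to0$. Rungs above $R$ are empty with probability tending to one. For $r<r'\le R$, the correlation of $N_{j,r}$ and $N_{j,r'}$ is $O(\sqrt\lambda)$. By the central limit theorem, the $K=JR$ standardized rung counts become independent normal variables. Their joint survival function converges uniformly, so $D$ converges in law to a product of $K$ uniform variables. Hence $G(d)\to F_K(d)$.

The scale $H$ is also necessary. Let all $\lambda_j\to\infty$ with $M_j$ fixed, so that ties disappear. Of the $\binom{2M_j}{M_j}$ interleavings of two samples, a Catalan number have the first sample above the second. Thus $\mathbb E_0D\to\prod_j(M_j+1)^{-1}\le e^{-H/2}$. Markov's inequality gives $\liminf G(2e^{-H/2})\ge1/2$. By part (b), no search has a useful guarantee in this limit when $L\le H/2-\log2$.

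### 4.2 Comparison with arbitrary methods

We now allow the competitor to be any function of the counts, such as a neural network. It may know the signal exactly, apart from its placement within the bins.

A *signal* is a product law $Q=\prod_iQ_i$ for which $Q_i(n_i)/P_j(n_i)$ is nondecreasing in $n_i$. Every additive Poisson signal qualifies. So does every sideband signal that raises the probabilities of events lying in the window. In that case the ratio is proportional to the mean product of $n_i$ odds ratios drawn without replacement, each at least one.

Let $Q^\sigma$ be the signal after a permutation $\sigma$ of the cells within each bin.

**Theorem 2.** *Let $0<d,\delta<1$. For every signal $Q$ and every test $\varphi$, possibly randomized, with false-positive rate at most $\delta d$,*

$$
Q\big(p_E>G(d)\big)\le\frac1{1-\delta}\operatorname*{avg}_\sigma Q^\sigma(\varphi\text{ misses})\le\frac1{1-\delta}\max_\sigma Q^\sigma(\varphi\text{ misses}).
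$$

*Proof.* The likelihood ratio $\ell=\operatorname{avg}_\sigma dQ^\sigma/d\mathbb P_0$ is nondecreasing for $\succeq$. By the Neyman–Pearson lemma, the average miss probability is minimized by a test $\varphi^*$ of size $\delta d$. This test rejects if $\ell>c$, and rejects with some probability $\gamma$ if $\ell=c$.

If $\ell(n)>c$, then $D(n)\le\mathbb P_0(\ell>c)\le d$. If $\mathbb P_0(\ell\ge c)\le d$, then $D(n)\le d$ also holds when $\ell(n)=c$. Otherwise, $\delta d\ge\gamma\,\mathbb P_0(\ell\ge c)$ implies $\gamma<\delta$. In all cases,

$$
1-\varphi^*\ge(1-\delta)\mathbf 1\{D>d\}\ge(1-\delta)\mathbf 1\{p_E>G(d)\}.
$$

Take expectations under $\operatorname{avg}_\sigma Q^\sigma$. The last event has the same probability under every $Q^\sigma$. ∎

The parameter $\delta$ accounts only for the competitor's use of randomization. Together with (4.1), the theorem says that any significance $Z\gg\sqrt H$ that a method can guarantee for a signal, over all placements, is reached by the envelope search up to a factor $1-o(1)$. If the signal is uniform within each bin, all placements coincide, and the comparison is with the fully supervised optimum.

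### 4.3 Unbinned priors

A prior can also be used without bins. Suppose all $M$ cells have the same law $P$, and number them from most to least signal-like according to a prior score. Let $N_r(k)$ count the cells among the first $k$ with at least $r$ events.

In this subsection, $n'\succeq n$ means that $N'_r(k)\ge N_r(k)$ for all $r,k$. Consistency, $D$, $G$ and $p_E$ refer to this order. The consistent searches include:

- every test based on $\sum_i\omega_in_i$ with $\omega_1\ge\dots\ge\omega_M\ge0$,
- every symmetric monotone search of the whole sample, and
- every such search applied after a cut on the score, including calibrated scans over the cut.

The first item contains the supervised Poisson likelihood ratio whenever $s_i$ is nonincreasing. The prior then needs only to rank the cells correctly.

**Theorem 3.** *Parts (a) and (b) of Theorem 1 hold for this order. Choose $R\ge1$ with $MP(n_i\ge R)\le1$, and put $H'=3R(1+\log M)$. For $0<\epsilon<1/4$,*

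$$
\log\frac1{G(d)}\ge(1-4\epsilon)L-6H'/\epsilon^2-\epsilon^{-1/\epsilon}.
$$

*Thus $Z_E\ge(1-o(1))Z$ as $Z/\sqrt{H'}\to\infty$. For Poisson cells with $\lambda\le1$, one can take $H'=O(\log^2M)$.*

*Proof.* The proofs of (a) and (b) apply to any preorder.

On rung $r$, list the cells with at least $r-1$ events in score order, and mark those with at least $r$. Given the earlier rungs, the marks are independent Bernoulli variables with a common probability. Let $m_r(l)$ be the number of marks in the first $l$ places, so that $N_r(k)=m_r(N_{r-1}(k))$. Let $D_r$ be the probability that a fresh mark sequence has $m'_r(l)\ge m_r(l)$ along the whole observed list.

Generate a fresh sample using independent mark sequences for $r\le R$. If all these inequalities hold, induction gives $N'_r(k)\ge N_r(k)$ for $r\le R$. The higher rungs follow if the $l$-th fresh cell reaching $R$ has at least the count of the $l$-th observed one, for each $l$. Hence

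$$
D\ge\prod_{r\le R}D_r\prod_{i:\,n_i\ge R}\bar p_i,\qquad\bar p_i=P(n'_i\ge n_i\mid n'_i\ge R).
$$

Suppose the list on rung $r$ has $x$ marked and $y$ unmarked places. Given $x$ and $y$, its pattern has the law of the interleaving of $x$ uniform variables $U$ with $y$ uniform variables $W$. A fresh pattern with $x$ marks dominates it if $U'_{(i)}\le U_{(i)}$ and $W'_{(i)}\ge W_{(i)}$ for all $i$. A fresh pattern with more marks can be thinned uniformly to $x$ marks. Thus

$$
D_r\ge p_r\,\Delta(U)\,\Delta(1-W),
$$

where $p_r$ is the binomial p-value of $x$, and $\Delta=1$ for an empty sample.

Given the earlier rungs, $\mathbb E\,p_r^{-(1-3\epsilon)}\le1/(3\epsilon)\le e^{6/\epsilon^2}$. Applying Lemma 2 twice on each rung yields

$$
\mathbb E_0\prod_{r\le R}D_r^{-(1-3\epsilon)}\le e^{6H'/\epsilon^2}.
$$

Put $\theta=(1-3\epsilon)(1-\epsilon)$. Given the first $R$ rungs, the $\bar p_i$ are independent valid p-values. The conditional mean of $\prod_i\bar p_i^{-\theta}$ is therefore at most $\epsilon^{-N_R(M)}$. Since $N_R(M)$ is binomial with mean at most one, $\mathbb E_0\,\epsilon^{-N_R(M)/\epsilon}\le\exp(\epsilon^{-1/\epsilon})$. Hölder's inequality with exponents $1/(1-\epsilon)$ and $1/\epsilon$ gives

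$$
\mathbb E_0D^{-\theta}\le\exp\big(6H'/\epsilon^2+\epsilon^{-1/\epsilon}\big).
$$

Markov's inequality and $\theta\ge1-4\epsilon$ prove the bound. The limit follows by letting $\epsilon\to0$ slowly. Finally, $P(n_i\ge R)\le1/R!$ when $\lambda\le1$, so $R=O(\log M)$ suffices. ∎

### 4.4 Gain from a partly correct prior

We return to Poisson bins. Let bin $j$ have expected signal $S_j$ and background $B_j$. Let $\bar Q_j$ be the average of the laws $Q_i$ in that bin, and let $\mu_j$ be its mean.

The function $\ell=\prod_j\prod_{i\in j}\bar Q_j(n_i)/P_j(n_i)$ is nondecreasing for $\succeq$ and has background mean one. Markov's inequality gives $D\le1/\ell$. Moreover, $\mathbb E_Q\log\ell=\sum_jM_j\,\mathrm{KL}(\bar Q_j\|P_j)$. The log-ratio of two Poisson laws is affine in the count, so this divergence splits:

$$
2\,\mathbb E_Q\log\frac1D\ \ge\ 2\sum_j\Big[(B_j+S_j)\log\Big(1+\frac{S_j}{B_j}\Big)-S_j\Big]+2\sum_jM_j\,\mathrm{KL}\big(\bar Q_j\,\|\,\mathrm{Poi}(\mu_j)\big).
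\tag{4.2}
$$

The first term is the squared Asimov significance [20] of the optimal analysis of bin totals. The second is positive unless the signal is uniform in every bin, because otherwise some $\bar Q_j$ has variance larger than its mean. This is the information that a wrong prior leaves inside the bins.

The gain survives calibration, and it cannot be recovered by running a prior-free search alongside. Call a test *separated* if it depends only on the bin totals and on the histogram of counts pooled over all cells. This covers any way of combining the outputs of searches on bin totals with the outputs of searches symmetric in all cells. The former include QUAK, and PAWS-type scans whose templates do not resolve the inside of the bins.

**Theorem 4.** *Fix an integer $R\ge4$, and let $t\to\infty$ through the integers. Take two Poisson bins with*

$$
\lambda_1=\lambda_2=\lambda=t^{-2(R-1)},\qquad M_1=\lambda^{-2},\qquad M_2=\lambda^{-R}.
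$$

*Spread $S$ expected signal events equally over $k=t^R$ cells of bin 1.*

*(a) If $S/t^{R/2}\to\infty$, the power of the envelope search tends to one at every fixed level.*

*(b) If $S/t^{R-1}\to0$, every separated test of level $\alpha$ has power at most $\alpha+o(1)$.*

A discovery threshold of order $S_*=t^{R/2}$ thus becomes at least of order $S_*^{2-2/R}$ for separated tests. For $R=4$ and total background $B$, the two scales are $B^{1/9}$ and $B^{1/6}$.

*Proof.* We use $\mathbb P(\mathrm{Poi}(\mu)\ge r)\le\mu^r/r!$ throughout.

(a) Since $\mathbb E_0N_{1,2}\le1/2$, Markov's inequality gives $D\le1/(2N_{1,2})$. Under the signal, $N_{1,2}$ is at least a binomial variable whose mean is at least a constant times $\min(k,S^2/k)$. This diverges, so $D\to0$ in probability. Lemma 1 gives $p_E\le F_{2R}(D)+2\lambda\to0$.

(b) Let $X_r$ and $Y_r$, for $r\ge1$, count the cells with exactly $r$ events in bins 1 and 2. Let $T$ be the total of bin 1. A separated test is a function of $(T,X+Y)$. The vector $Y$ is independent of bin 1 and has the same law under both hypotheses.

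We first show that $Y$ hides small shifts. Let $\pi_r=e^{-\lambda}\lambda^r/r!$, let $e_r$ be a unit vector, and put $y_0=M_2-\sum_{r\ge1}y_r$. The multinomial formula gives

$$
\frac{\mathbb P(Y+e_r=y)}{\mathbb P(Y=y)}=\frac{y_r/(M_2\pi_r)}{(y_0+1)/(M_2\pi_0)}.
$$

Use $(1-a/b)_+\le|1-a|+|b-1|$ and the binomial variances. For $r<R$ and large $t$, the total variation distance satisfies

$$
\mathrm{TV}(Y+e_r,Y)\le3(M_2\pi_r)^{-1/2}=O(\lambda^{(R-r)/2}).
$$

Condition on bin 1 and add its occupied cells one at a time. If any has $R$ or more events, bound the distance by one. Under either hypothesis,

$$
\mathrm{TV}\big((T,X+Y),(T,Y)\big)\le C_R\sum_{r=1}^R\lambda^{(R-r)/2}\,\mathbb EN_{1,r},
$$

where $C_R$ depends only on $R$. Since $\lambda+S/k=o(1/t)$, we have $\mathbb EN_{1,r}\le\lambda^{r-2}+o(t^{R-r})$. Each term of the sum is therefore at most $\lambda^{(R+r-4)/2}+o(t^{-(R-2)(R-r)})$, which tends to zero.

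It remains to compare the laws of $(T,Y)$ under the two hypotheses. They differ only in the Poisson mean of $T$, which is $t^{2(R-1)}$ or $t^{2(R-1)}+S$. Their divergence is at most $S^2/t^{2(R-1)}\to0$, and Pinsker's inequality completes the proof. ∎

### 4.5 Example at LHC scale

Take $10^6$ background events in $10^8$ cells, so that $\lambda=0.01$. Suppose the priors select one bin with $0.1\%$ of the background, or $10^5$ cells. We apply the envelope search to that bin. Lemma 1 with $R=4$ gives

$$
G(d)\le F_4(d)+8.4\times10^{-8}.
\tag{4.3}
$$

At $d=7.8\times10^{-11}$ this is below $2.8\times10^{-7}$. So whenever *any* consistent search of the bin reports $6.4\sigma$, the envelope search reports at least $5\sigma$.

Now spread 82 expected signal events equally over 100 unknown cells of the bin.

**Envelope search.** Each signal cell has at least three events with probability $\mathbb P(\mathrm{Poi}(0.83)\ge3)>0.05$. At least five cells therefore do so with probability above $1/2$. When this happens,

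$$
D\le\frac{(10^5\lambda^3/6)^5}{5!}<1.1\times10^{-11},
$$

and (4.3) gives $p_E<1.2\times10^{-7}$. The median significance exceeds $5\sigma$, even after paying a factor two to run another analysis alongside.

**Bin totals.** An excess of 82 events over 1000 has Asimov significance $2.6\sigma$. Reaching $5\sigma$ takes about 162 events, twice as many.

**Prior-free search.** Consider $5\sigma$ tests symmetric in all $10^8$ cells. As in Theorem 2, the most powerful one is monotone. Call its power $\beta$.

Suppose instead that each cell independently carries a signal of mean 0.82 with probability $120/10^8$. By the Chernoff bound there are at least 100 such cells with probability above $0.85$, so the test has power at least $0.85\beta$. The divergence of this model from the background is

$$
\sum_{r\ge0}\big[(b_r+a_r)\log(1+a_r/b_r)-a_r\big],
$$

where $b_r=10^8\,\mathrm{Poi}_{0.01}(r)$ and $a_r=120\,[\mathrm{Poi}_{0.83}(r)-\mathrm{Poi}_{0.01}(r)]$. The terms $r=2,\dots,7$ are $0.03$, $0.69$, $2.47$, $1.14$, $0.26$ and $0.04$. The others sum to less than $0.01$, so the total is below $4.7$. The data-processing inequality gives $0.85\beta\log(1/\alpha)\le4.7+\log2$. With $\log(1/\alpha)>15$, we find $\beta<0.43$.

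Of the three, only the envelope search has a median significance of $5\sigma$.

### 4.6 Concluding Observations

The results have three limitations.

First, they assume independent counts with known background laws. Upper bounds on the background preserve validity, but we have not proved optimality with fitted nuisance parameters.

Second, the correction is substantial when there are many bins. For nine bins like that of Section 4.5, Lemma 1 converts about $13\sigma$ into $5\sigma$. At realistic significances it is better to test a few selections separately and combine them by the Bonferroni rule. The constants derived from Lemma 2 establish scaling and are too large for numerical use.

Third, a network that exploits smoothness across neighboring cells can outperform the envelope search on particular placements of a signal. Theorem 2 limits only its average and worst-case performance. Hybrids that learn from data within a prior-defined space, such as [6], fall under that theorem when they act on the cell counts, but not under the separation in Theorem 4. We have run no simulations and make no claim about benchmark datasets.

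## 5 Conclusions and outlook

QUAK showed empirically that approximate priors help anomaly searches. Within a counting model, we have shown how to use such priors optimally. One test matches every search consistent with the priors, on every dataset, with the smallest possible trials correction. At high significance it attains supervised performance when the priors rank the cells correctly. When they are only partly right, it can need polynomially fewer events than prior-based and prior-free searches combined.

The construction accepts any prior score, including those of QUAK, PAWS and contrastive embeddings. Natural next steps are to test it on the LHC Olympics data, to include background nuisance parameters, and to extend Theorem 3 to the partial order defined by several losses at once.

## References

[1] S. E. Park, D. Rankin, S.-M. Udrescu, M. Yunus and P. Harris, *Quasi Anomalous Knowledge: Searching for new physics with embedded knowledge*, arXiv:2011.03550.

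[2] CMS Collaboration, *Model-agnostic search for dijet resonances with anomalous jet substructure in proton-proton collisions at $\sqrt s=13$ TeV*, arXiv:2412.03747.

[3] C. L. Cheng, G. Singh and B. Nachman, *Incorporating Physical Priors into Weakly-Supervised Anomaly Detection*, arXiv:2405.08889.

[4] J. H. Collins, K. Howe and B. Nachman, *Anomaly Detection for Resonant New Physics with Machine Learning*, arXiv:1805.02664.

[5] A. Hallin et al., *Classifying Anomalies THrough Outer Density Estimation (CATHODE)*, arXiv:2109.00546.

[6] R. Li, B. Nachman and D. Noll, *Signal-Aware Contrastive Latent Spaces for Anomaly Detection*, arXiv:2603.25794.

[7] A. Janssen, *Global power functions of goodness of fit tests*, Ann. Statist. 28 (2000) 239.

[8] O. Amram, M. Letizia and M. Kuusela, *Model-Agnostic Signal Discovery with Machine Learning: Bridging the Gap Between Theory and Practice*, arXiv:2605.31103.

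[9] G. Grosso, S. Rodríguez-Benítez and L. Lyons, *The Look-Elsewhere Effect in Searches for New Physics: from Classical Methods to Machine Learning*, arXiv:2611.34888.

[10] J. M. Stuart, E. Segal, D. Koller and S. K. Kim, *A gene-coexpression network for global discovery of conserved genetic modules*, Science 302 (2003) 249.

[11] L. Paninski, *A coincidence-based test for uniformity given very sparsely sampled discrete data*, IEEE Trans. Inf. Theory 54 (2008) 4750.

[12] P. Groeneboom and R. Pyke, *Asymptotic normality of statistics based on the convex minorants of empirical distribution functions*, Ann. Probab. 11 (1983) 328.

[13] R. C. Littell and J. L. Folks, *Asymptotic optimality of Fisher's method of combining independent tests II*, J. Amer. Statist. Assoc. 68 (1973) 193.

[14] W. Hoeffding, *Asymptotically optimal tests for multinomial distributions*, Ann. Math. Statist. 36 (1965) 369.

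[15] D. Donoho and J. Jin, *Higher criticism for detecting sparse heterogeneous mixtures*, Ann. Statist. 32 (2004) 962.

[16] G. Blanc, C. L. Canonne and E. Waingarten, *Instance-Optimal Uniformity Testing and Tracking*, arXiv:2508.02637.

[17] L. Wasserman and K. Roeder, *Weighted Hypothesis Testing*, arXiv:math/0604172.

[18] A. G. Konheim and B. Weiss, *An occupancy discipline and applications*, SIAM J. Appl. Math. 14 (1966) 1266.

[19] J. Abramson and J. Pitman, *Concave majorants of random walks and related Poisson processes*, Combin. Probab. Comput. 20 (2011) 651.

[20] G. Cowan, K. Cranmer, E. Gross and O. Vitells, *Asymptotic formulae for likelihood-based tests of new physics*, arXiv:1007.1727.
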